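\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\ee}{\mathbf e}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha^{**}}
\newcommand{\spr}{\operatorname{spr}}

\begin{document}
\title{\bf Age-structured Models with Nonlocal Diffusion in Periodic Habitats: Principal Eigenvalues and the Delay of Invasion Fronts}
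\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the invasion of a periodic habitat in $\R^N$ by an age-structured population with nonlocal diffusion and a birth function that need not be monotone. The speed in each direction comes from a weighted periodic eigenvalue problem, which may have no principal eigenvalue. We show that this alternative decides the structure of the front. If the principal eigenvalue exists, solutions with compactly supported data converge at an algebraic rate to a pulsating wave, and the delay at distance $r$ is Bramson's $\frac{N+2}2\log r$, in the natural time unit. If it does not exist and the local growth rate has a maximum of power type with exponent $\kappa$, then, apart from a borderline case, Bramson's law fails. The front splits into an unbounded number of successive invasions, and the delay becomes
$$\Big(\kappa+\frac{N-1}2\Big)\log r+(\kappa-2)\big(\log\log r+\log\log\log r+\cdots\big)+O(\log^*r).$$
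The results also apply to the periodic Fisher--KPP equation with nonlocal diffusion.

\vspace{0.3cm}\noindent{\em Key words:} Age structure; Nonlocal diffusion; Principal eigenvalue; Pulsating wave; Logarithmic delay; Iterated logarithms.

\vskip0.2cm\noindent{\em AMS subject classifications:} 35B40, 35K57, 45M05, 47A10, 92D25
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to determine when, and with which profile, an invading population reaches a distant point of a periodic habitat. We consider the model
\begin{equation}\label{model}
\begin{cases}
(\partial_t+\partial_a)u=D(J*u-u)-\mu(a,x)u,& t>0,\ a\in(0,\hat a),\ x\in\R^N,\\
u(t,0,x)=f\big(x,\int_0^{\hat a}\beta(a,x)u(t,a,x)\,da\big),& t>0,\ x\in\R^N,\\
u(0,a,x)=u_0(a,x).
\end{cases}
\end{equation}
Here $u$ is the density of individuals of age $a$, $\hat a\in(0,\infty]$, $D>0$, and the convolution acts on $x$. Periodic will always mean $\Z^N$-periodic in $x$. The following hypotheses are in force throughout.

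\begin{assumption}
The kernel $J\ge0$ is continuous and compactly supported, with $J(0)>0$ and $\int J=1$.
\end{assumption}

\begin{assumption}\label{rates}
The rates $\beta\ge0$ and $\mu\ge\widetilde\mu>0$ are Borel and periodic. Moreover:
\begin{itemize}
\item[(i)] $\beta$ is bounded and is continuous in $x$ uniformly in $a$. The same holds for $\mu$ on $[0,a_0]\times\R^N$, for each $a_0<\hat a$.
\item[(ii)] Set $\underline\beta(a)=\min_x\beta(a,x)$ and $\overline\pi(a)=\exp(-\int_0^a\max_x\mu(s,x)ds)$. There is $\varpi\in\R$, with $\varpi>-\widetilde\mu$ if $\hat a=\infty$, such that $\int_0^{\hat a}\underline\beta(a)\overline\pi(a)e^{-\varpi a}da>1$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{birth}
The function $f$ is continuous, bounded and periodic, and $f(x,0)=0<f(x,s)$ for $s>0$. For some $C>0$ and $\delta\in(0,1]$,
$$|f(x,s)-f(x,s')|\le|s-s'|,\qquad f(x,s)\ge s-Cs^{1+\delta}\qquad(s,s'\ge0).$$
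The datum $u_0\ge0$ is bounded, Borel and compactly supported in $[0,\hat a)\times\R^N$. It produces offspring, in the sense that the function $S$ in \eqref{PS} is not zero almost everywhere.
\end{assumption}

\begin{remark}\label{kpp}
Assumption \ref{rates}(ii) is \cite[Assumption 3.1]{DKR}; for $\hat a<\infty$ it only says that $\underline\beta$ is nontrivial. The Lipschitz condition is that of Diekmann and Kaper \cite{DKa}. It allows $f(s)=se^{-s}$, for which \eqref{model} has no comparison principle. If $\hat a=\infty$, $\beta=\beta(x)$ and $\mu$ is constant, then $n=\int u\,da$ solves $n_t=D(J*n-n)-\mu n+f(x,\beta n)$. Taking $\mu$ large, one obtains in particular the equations $n_t=D(J*n-n)+n(r(x)-n)$.
\end{remark}

Ducrot, Kang and Ruan \cite{DKR} developed the principal spectral theory of \eqref{model} on bounded domains. They showed that, as for nonlocal operators without age (Coville \cite{Cov}), a principal eigenvalue may fail to exist. They proposed pulsating waves and spreading speeds as the next problem. We take up this problem at the level of the exact position of the front, which is where the absence of a principal eigenvalue becomes visible.

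Let us recall what is known. Spreading speeds for homogeneous age-dependent models go back to Diekmann \cite{Die} and Thieme \cite{Thi}; see Ducrot and Kang \cite{DK} for nonlocal diffusion. In periodic media the speed is given by the formula of G\"artner and Freidlin \cite{GF}. For periodic nonlocal equations, Shen and Zhang \cite{SZ} studied spreading speeds, and Coville et al.\ \cite{CDM} constructed pulsating waves. Recently Vo and Xin \cite{VX} classified the periodic eigenmeasures and obtained the Freidlin--G\"artner formula for nonlocal systems. Their paper also describes work of Kang and Liu on spreading in periodic age-structured models with local diffusion.

For the classical Fisher--KPP equation, the front lags behind its linear position by a logarithmic term. This is due to Bramson \cite{Bra} for $N=1$ and to G\"artner \cite{Gar} for $N\ge2$; see Nolen et al.\ \cite{NRR} and Roquejoffre et al.\ \cite{RRR} for PDE proofs of convergence to a wave. With local diffusion in periodic media, Hamel et al.\ \cite{HNRR} and Shabani \cite{Sha} located the front up to $O(1)$. In homogeneous media the correction is known for nonlocal diffusion (Graham \cite{Gra}), for lattices (Besse et al.\ \cite{BFRZ}, Hu \cite{Hu}), and for an epidemic model with age of infection (Faye et al.\ \cite{FRZ}). On periodic lattices, Hu and Wang \cite{HW} obtained logarithmic upper bounds and axial front selection. Non-classical delays are known to arise from nonlocal competition \cite{BHR} and from shifting environments \cite{LW}. We know of no earlier determination of the delay for convolution diffusion in a periodic medium, with or without age.

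We now describe our results. Let $k(p)$ be the growth rate of solutions of the linearized problem of the form $e^{-p\cdot x}$ times a periodic function, and assume $\min k>0$. To first order, a point $x$ with $|x|=r$ is reached at the time
\begin{equation}\label{tau}
\tau(x)=\max_{p\in\R^N}\frac{p\cdot x}{k(p)}.
\end{equation}
Let $\alpha(x)$ be the growth rate of the lineages that never leave $x$, and let $\al=\max\alpha$.

If $k(p)$ is a principal eigenvalue at the maximizer $p$, then $u$ converges to a pulsating wave, and the arrival time is
$$\tau(x)+\frac{N+2}{2k(p)}\log r+O(1).$$
The convergence has an algebraic rate, and the constant in the shift is a continuous function of the direction (Theorem \ref{regthm}). This covers all directions if, for instance, $\alpha\in C^2$ and $N\le4$.

Our main result, Theorem \ref{main}, concerns the other case. Suppose that $\{\alpha\ge\al-\ep\}$ has measure of order $\ep^\kappa$ in a period cell. The principal eigenvalue can be missing at the maximizer only if $\kappa>2$. Then, apart from a borderline case, a typical point is reached at the time
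\begin{equation}\label{law}
\tau(x)+\frac1{\al}\Big[\Big(\kappa+\frac{N-1}2\Big)\log r+(\kappa-2)\sum_{j=2}^{\log^*r}\log_jr\Big]+O(\log^*r).
\end{equation}
Here $\log_j$ is the $j$-fold iterated logarithm, and $\log^*r$ is the least $j$ with $\log_jr\le1$. For each fixed $j$, the sites with $\al-\alpha(x)\asymp1/\log_jr$ are invaded at a separate time, which we determine up to $O(1)$. For nondegenerate maxima in dimension $N\ge5$ one has $\kappa=N/2$, so the leading coefficient changes from $\frac N2+1$ to $N-\frac12$.

The mechanism behind \eqref{law} is as follows. A small number of individuals travel strictly faster than the front and settle at nearly optimal sites, where their descendants multiply until these sites saturate. Emigrants from these sites seed slightly worse sites, and the process repeats with $r$ replaced by $\log r$. We turn this into a renormalization argument for a random walk with heavy-tailed waiting times.

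Several tools are borrowed. The local limit theorem is proved by the spectral method of Nagaev and Guivarc'h \cite{HH}, and long waiting times are handled by the Fuk--Nagaev truncation \cite{Nag}. In Theorem \ref{regthm}, the view of the front as an absorbing boundary comes from \cite{HNRR}, and the matching at an intermediate scale from \cite{NRR}. Our reflection argument is related to the use of odd data in \cite{BFRZ} and to the treatment of the nonlinearity as a source in \cite{BBD}.

Sections \ref{not} and \ref{pre} reduce \eqref{model} to a renewal equation and collect linear estimates. Section \ref{spec} contains the spectral theory and the classification of directions. Sections \ref{without} and \ref{with} treat propagation without and with a principal eigenvalue, and are independent of each other. Section \ref{disc} lists the cases left open. The local limit theorem is proved in the Appendix.

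\section{Notations}\label{not}

We write $z=(t,x)$, $\T^N=\R^N/\Z^N$ and $\mathsf C_j=j+[0,1)^N$. The positive constants $c,C$ may change from line to line. The symbol $O(r^{-\infty})$ means $O(r^{-n})$ for every $n$, and $\spr$ is the spectral radius on $C(\T^N)$.

\subsection{The Renewal Equation}

Let $\U(s,a)$ be the evolution family of $\partial_a\varphi=D(J*\varphi-\varphi)-\mu(a,\cdot)\varphi$. Let $b(t,x)=u(t,0,x)$ for $t>0$, and $b=0$ for $t\le0$. Solutions of \eqref{model} are understood along characteristics:
\begin{gather}
u(t,a,\cdot)=\U(0,a)b(t-a,\cdot)+1_{a\ge t}\,\U(a-t,a)u_0(a-t,\cdot),\label{char}\\
b=f(x,w),\qquad w=S+Pb,\label{ren}
\end{gather}
where
\begin{equation}\label{PS}
\begin{split}
P\varphi(t,x)&=\int_0^{\hat a}\beta(a,x)[\U(0,a)\varphi(t-a,\cdot)](x)\,da,\\
S(t,x)&=1_{0<t<\hat a}\int_t^{\hat a}\beta(a,x)[\U(a-t,a)u_0(a-t,\cdot)](x)\,da.
\end{split}
\end{equation}
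Picard iteration gives a unique solution of the Volterra equation \eqref{ren}, and $b\le w\le\sum_{n\ge0}P^nS$. Since $f$ is bounded, so is $w$. Hence $g=b/w$, with $g=1$ where $w=0$, satisfies
\begin{equation}\label{g}
c\le g\le1,\qquad g\ge e^{-Cw^\delta}.
\end{equation}
We split $P=P_0+P_1$ according to whether the parent has stayed at its birthplace or has moved:
$$P_0\varphi(t,x)=\int_0^{\hat a}P_0(a,x)\varphi(t-a,x)\,da,\qquad P_0(a,x)=\beta(a,x)e^{-Da-\int_0^a\mu(s,x)ds}.$$

\subsection{Weighted Periodic Operators}

Let $\varpi_0=-\widetilde\mu$ if $\hat a=\infty$, and fix any $\varpi_0<\min(\varpi,0)$ otherwise. Put
$$\Lambda(p)=D\Big(\int J(y)e^{p\cdot y}dy-1\Big),\qquad\D=\{(\lambda,p):\lambda>\Lambda(p)+\varpi_0\}.$$
The set $\D$ is open and convex, and contains $(0,0)$. For $(\lambda,p)\in\D$ and periodic $\varphi=\varphi(x)$, define
$$M(\lambda,p)\varphi=e^{p\cdot x-\lambda t}P(e^{\lambda t-p\cdot x}\varphi)=G_\lambda\varphi+M_1(\lambda,p)\varphi,\qquad G_\lambda(x)=\int_0^{\hat a}e^{-\lambda a}P_0(a,x)\,da.$$
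Since $G_{\varpi-D}>1$, the equation $G_{\alpha(x)}(x)=1$ defines a continuous periodic function $\alpha>\varpi-D$. As in \cite{DKR} we write $\al=\max\alpha$, and we set
$$\omega(x)=\al-\alpha(x)\asymp1-G_{\al}(x).$$

\section{Preliminaries}\label{pre}

\begin{lemma}\label{kernel}
The operator $P_1$ has a density: $P_1\varphi(t,x)=\iint P_1(a,x,y)\varphi(t-a,y)\,dy\,da$. Locally uniformly in $(\lambda,p)\in\D$,
\begin{equation}\label{up}
\begin{gathered}
P_0(a,x)\le Ce^{(\varpi_0-D)a},\qquad e^{p\cdot(x-y)-\lambda a}P_1(a,x,y)\le Ce^{-c(a+|x-y|)},\\
e^{p\cdot x-\lambda t}S(t,x)\le Ce^{-c(t+|x|)}.
\end{gathered}
\end{equation}
There are a set $\mathsf A\Subset(0,\hat a)$ of positive measure and a continuous function $E>0$ such that
\begin{equation}\label{low}
P_0(a,x)\ge c1_{\mathsf A}(a),\qquad P_1(a,x,y)\ge1_{\mathsf A}(a)E(x-y).
\end{equation}
For every $\varrho>0$, some power of $P_1$ has a density bounded below by a positive constant for $|x-y|\le\varrho$ and $a$ in an interval of length $\varrho$. Some power of $P_0$ has the same property in $a$. Finally, $P_1S\ge c$ on $I_0\times\mathsf C_0$ for some bounded open interval $I_0$, and there is $T_0\ge1$ such that $b$ has a positive infimum on each bounded subset of $[T_0,\infty)\times\R^N$.
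\end{lemma}

\begin{proof}
Expand $\U(0,a)$ in the number of jumps. The terms with at least one jump have a kernel between $\overline\pi(a)E_a(x-y)$ and $e^{-\widetilde\mu a}E_a(x-y)$, where
$$E_a=e^{-Da}\sum_{n\ge1}\frac{(Da)^n}{n!}J^{*n}.$$
We have $E_a(y)e^{p\cdot y}\le C_pe^{\Lambda(p)a}$. Likewise $S\le C_pe^{(\Lambda(p)+\varpi_0)t-p\cdot x}$. Using these bounds for all exponents near $p$ gives \eqref{up}. Since $J(0)>0$, $E_a$ is positive everywhere, and \eqref{low} follows.

The function $1_{\mathsf A}*1_{\mathsf A}$ is continuous and positive on some open interval $I_1\subset(0,\infty)$. Its $n$-th convolution power is positive on $nI_1$, which proves the statement on powers. By \eqref{low}, $P_1S$ dominates a continuous function that is positive on $\overline{I_0}\times\R^N$ for some $I_0$. The last claim follows because $b\ge c^{2n+2}P_1^{2n+1}S$ and the intervals $I_0+nI_1$ cover a half-line.
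\end{proof}

Next we state a local limit theorem. Let $\mathsf Y$ be a measurable space, and let $Q$ be a kernel on $\Z\times\Z^N\times\mathsf Y$ that commutes with lattice translations. We denote by $Q_{n,j}$ the operator, acting on bounded functions on $\mathsf Y$, that describes the transitions with displacement $-(n,j)$.

\begin{lemma}\label{llt}
Let $Q$ be Markov, with $Q_{n,j}=0$ for $n<0$ and $\|Q_{n,j}\|\le Ce^{-c(n+|j|)}$. Suppose that, for some $i\ge1$ and some probability measure $\nu$, we have $(Q^i)_{n,j}\ge c\,1\otimes\nu$ for all $(n,j)$ in a translate of $\{0,1\}^{1+N}$. Let $\nu_*$ be the invariant law on $\mathsf Y$, and let $-(\bar a,\bar av)$ be the mean displacement under $\nu_*$. Then there is a positive definite matrix $\Sigma$ such that $\G=\sum_{l\ge0}Q^l$ satisfies, for $n\ge0$,
\begin{gather*}
\|\G_{n,j}-\bar a^{-1}\Gamma_n(j-nv)\,1\otimes\nu_*\|\le C(1+n)^{-\frac{N+1}2},\\
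\|\G_{n,j}\|\le C\exp\Big(-\frac{c|j-nv|^2}{1+n+|j-nv|}\Big).
\end{gather*}
Here $\Gamma_t$ is the centered Gaussian density with covariance $(1+t)\Sigma$. If the $Q_{n,j}$ depend continuously in norm on a parameter and the hypotheses hold uniformly, then $\nu_*,\bar a,\Sigma$ are continuous and the estimates are locally uniform.
\end{lemma}

\section{Principal Spectral Theory}\label{spec}

\subsection{Principal Eigenvalue}

The first proposition is the weighted periodic counterpart of the criterion in \cite{DKR}.

\begin{proposition}\label{k}
For each $p$ there is a unique $k(p)$ such that $(k(p),p)\in\D$ and $\spr M(k(p),p)=1$. The function $k$ is convex and superlinear, and $k\ge\al$. There is a positive $\varphi_p\in C(\T^N)$ with $M(k(p),p)\varphi_p=\varphi_p$ if and only if $k(p)>\al$. On this set $k$ and $\varphi_p$, normalized by $\int_{\T^N}\varphi_p=1$, are analytic, and we call $k(p)$ a principal eigenvalue.
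\end{proposition}

\begin{proof}
By H\"older's inequality, $\spr M=\lim\|M^n1\|^{1/n}$ is log-convex on $\D$. It is positive, nonincreasing in $\lambda$, and tends to $0$ as $\lambda\to\infty$. Hence it is strictly decreasing in $\lambda$. Assumption \ref{rates}(ii) gives $\min M(\Lambda(p)+\varpi,p)1>1$. So $k$ is well defined and convex, and $k>\Lambda+\varpi$ is superlinear. From $\max G_\lambda\le\spr M$ we get $k\ge\al$.

If $\varphi_p$ exists, then $(1-G_{k(p)})\varphi_p=M_1\varphi_p>0$, so $k(p)>\al$. Conversely, let $k(p)>\al$. The operator $M_1$ is compact by Duhamel's formula for $\U$, the uniform continuity of $J$, and the Arzel\`a--Ascoli theorem; ages near $\hat a$ contribute an operator of small norm. Thus the essential spectral radius of $M(k(p),p)$ is at most $\max G_{k(p)}<1$. If the essential spectral radius of a positive operator on $C(\T^N)$ is smaller than its spectral radius, then the latter is an eigenvalue with a nonnegative eigenfunction (Nussbaum \cite{Nus}). The eigenfunction is positive by \eqref{low}.

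Again by \eqref{low}, the Markov operator $\varphi_p^{-1}M\varphi_p$ satisfies Doeblin's condition. So $1$ is a simple eigenvalue and the rest of the spectrum lies in a smaller disc. Analytic perturbation and the implicit function theorem complete the proof.
\end{proof}

When $k(p)>\al$, the function $h_p=e^{k(p)t-p\cdot x}\varphi_p(x)$ satisfies $Ph_p=h_p$. Thus $Q^{(p)}=h_p^{-1}Ph_p$ is the kernel of a Markov chain $Z_n$ on $\R^{1+N}$, which moves backward in time.

\begin{lemma}\label{mart}
Let $k(p)>\al$ and $Y=-\nabla_p\log h_p=x-t\nabla k(p)+O(1)$. Then $Y(Z_n)$ is a martingale. Uniformly in the starting point, the steps have exponential tails, the mean duration of a step is at least $c$, and the covariance of the increment of $Y$ is at least $cI$. Moreover, the Hessian of $k$ at $p$ is positive definite.
\end{lemma}

\begin{proof}
The bounds follow from \eqref{up} and \eqref{low}. Fix a unit vector $\ee$, let $H_s=\log h_{p+s\ee}$, and write $Q=Q^{(p)}$. Differentiating $Qe^{H_s-H_0}=e^{H_s-H_0}$ at $s=0$ gives
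$$QH'=H',\qquad H''-QH''=Q(H'^2)-H'^2>0.$$
The first identity is the martingale property. In the second, $H''=k''t+\chi(x)$ with $\chi$ continuous and periodic. Evaluation at a minimum point of $\chi$ shows that $k''>0$.
\end{proof}

\subsection{Regular Directions}

From now on we assume that the population spreads in every direction.

\begin{assumption}
$\min k>0$.
\end{assumption}

The function $\tau$ in \eqref{tau} is then convex, homogeneous, and positive away from $0$. Let $\ee$ be a unit vector and $v=\ee/\tau(\ee)$. Then
\begin{equation}\label{supp}
k(p')\ge p'\cdot v\quad\text{for all }p',
\end{equation}
with equality exactly at the maximizers in \eqref{tau}.

\begin{definition}
The direction $\ee$ is \emph{regular} if $k(p)$ is a principal eigenvalue for some maximizer $p$.
\end{definition}

\begin{proposition}\label{reg}
The regular directions form an open set. On it the maximizer $p(\ee)$ is unique and continuous, with $\nabla k(p)=v$ and $k(p)=p\cdot v$. If $\al\le0$ or $\omega^{-2}\notin L^1(\T^N)$, then every direction is regular. This holds in particular if $\alpha\in C^2$ and $N\le4$.
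\end{proposition}

\begin{proof}
The maximizers are the minimum points of the convex function $k(p')-p'\cdot v$. So the first claims follow from Lemma \ref{mart} and the inverse function theorem for $\nabla k$.

Suppose that $k(p)=\al$ at a maximizer. Then $\al>0$. Put $p_s=p+sv$ for $s>0$. By \eqref{supp} and convexity, $k(p_s)>\al$ and $v\cdot\nabla k(p_s)\ge|v|^2$. Let $\varphi=\varphi_{p_s}$, and let $\varphi^*$ be the probability measure fixed by the adjoint of $M(k(p_s),p_s)$. The kernel of $M_1$ on the torus lies between two positive constants. Hence $\varphi$ and the density of $\varphi^*$ are both comparable to $(1-G_{k(p_s)})^{-1}$, uniformly for small $s$. In the identity
$$\langle\varphi^*,-\partial_\lambda M\varphi\rangle\,\nabla k(p_s)=\langle\varphi^*,\nabla_pM_1\varphi\rangle,$$
the right side is bounded and the first factor is at least $c\int(1-G_{k(p_s)})^{-2}$. Letting $s\to0$, we obtain $\omega^{-2}\in L^1$ by Fatou's lemma.
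\end{proof}

\subsection{Condensed Directions}

To describe the remaining directions we assume that the maximum of $\alpha$ is of power type. By Proposition \ref{reg}, only exponents larger than $2$ are relevant. The next assumption is used in this subsection and in Section \ref{without} only.

\begin{assumption}\label{kappa}
For some $\kappa>2$, $|\{x\in\T^N:\omega(x)\le\ep\}|\asymp\ep^\kappa$ for $0<\ep\le1$.
\end{assumption}

It implies
\begin{equation}\label{mom}
\int_{\T^N}\omega^{-i}e^{-s\omega}dx\le C(1+s)^{i-\kappa}\qquad(s\ge0,\ i=0,1,2).
\end{equation}
For $(\lambda,p)\in\D$ with $\lambda\ge\al$, put
$$\rho(\lambda,p)=\spr\big(M_1(\lambda,p)(1-G_\lambda)^{-1}\big).$$
Operators of this type are also used in \cite{VX}. This one is compact and strongly positive. It is $C^1$ up to $\lambda=\al$, because $M_1$ maps $L^1$ to $L^\infty$ and $\omega^{-2}\in L^1$. Thus $\rho$ is a simple eigenvalue of class $C^1$. It is log-convex, and $\partial_\lambda\rho<0$.

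For $\lambda>\al$ we have $\sum M^n1=(1-G_\lambda)^{-1}\sum(M_1(1-G_\lambda)^{-1})^n1$. A positive operator on $C(\T^N)$ has spectral radius less than $1$ exactly when its Neumann series is bounded on the function $1$. Hence $k(p)<\lambda$ if and only if $\rho(\lambda,p)<1$. By continuity, for $\lambda\ge\al$,
\begin{equation}\label{krho}
k(p)\le\lambda\iff\rho(\lambda,p)\le1.
\end{equation}
Define $v_p=-\nabla_p\rho(\al,p)/\partial_\lambda\rho(\al,p)$.

\begin{definition}\label{cond}
The direction $\ee$ is \emph{condensed} if there is $p$ such that $\rho(\al,p)=1$, the vector $v_p$ is a positive multiple of $\ee$, and $p\cdot v_p>\al$.
\end{definition}

\begin{proposition}
A condensed direction is not regular, and $\tau(\ee)=p\cdot\ee/\al$ with $\al>0$. Conversely, a direction that is not regular satisfies Definition \ref{cond} with $p\cdot v_p\ge\al$ in place of $p\cdot v_p>\al$.
\end{proposition}

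\begin{proof}
Let $\ee$ be condensed. By \eqref{krho}, $\al=k(p)>0$. By \eqref{krho} and the convexity of $\log\rho$,
$$k(p')-\al\ge\max\{0,v_p\cdot(p'-p)\}.$$
Hence $v=\al v_p/(p\cdot v_p)$ satisfies \eqref{supp} with equality at $p$. So $p$ is a maximizer, and $\ee$ is not regular by the uniqueness in Proposition \ref{reg}.

Conversely, let $p$ be a maximizer with $k(p)=\al$. Then $(\al,p)$ minimizes $\lambda-p'\cdot v$ under the constraints $\rho(\lambda,p')\le1$ and $\lambda\ge\al$. The Kuhn--Tucker conditions give $\eta\ge0$ with $v=\eta\nabla_p\rho$, $\eta(1-\rho)=0$ and $\eta|\partial_\lambda\rho|\le1$. As $v\ne0$, we get $\eta>0$ and $\rho=1$. Thus $v_p$ is $v$ times a factor at least $1$, and $p\cdot v=\al$.
\end{proof}

\begin{example}
All directions can be condensed. Take $\hat a=\infty$, $\mu$ constant and $\beta=\beta(x)>0$. Then $\alpha=\beta-\mu-D$. Choose $\beta$ so that $\omega=\max\beta-\beta$ satisfies Assumption \ref{kappa}. The operators $M$ depend on $\lambda$ and $\mu$ only through $\lambda+\mu$, so the compact convex set $F=\{k=\al\}$ and the vectors $v_p$ do not depend on $\mu$.

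The kernel of $M_1(\al,0)$ on the torus is $O(D)$. Thus $\rho(\al,0)<1$ for small $D$. By log-convexity, $p\cdot v_p\ge c>0$ on $\partial F$. At a point of $F$ that maximizes $p\cdot\ee$, the vector $v_p$ is a positive multiple of $\ee$. It now suffices to choose $\mu>0$ so that $0<\al<c$.
\end{example}

\section{Propagation Without a Principal Eigenvalue}\label{without}

In this section Assumption \ref{kappa} holds, $\ee$ is condensed, and $p$ is as in Definition \ref{cond}. We write $\lambda=\al$ and $\ell(z)=p\cdot x-\lambda t$. Fix a point $x_0$ within a given distance of the ray $\R_+\ee$, with $r=|x_0|$ large. Put $L_0=r$, $L_{j+1}=\log L_j$, and
\begin{equation}\label{tj}
t_j=\tau(x_0)+\frac1\lambda\Big[\frac{N-1}2\log r+\sum_{i=1}^j(\kappa L_i-2L_{i+1})\Big].
\end{equation}
Let $z_j=(t_j,x_0)$ and $\xi_j(z)=\ell(z-z_j)$. Then
\begin{equation}\label{xi}
e^{-\xi_0}\asymp r^{-\frac{N-1}2}e^{-\ell},\qquad L_j^{-\kappa}e^{-\xi_j}=L_{j+1}^{-2}e^{-\xi_{j+1}}.
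\end{equation}
We work with $m=S+P_1b$, the contribution of the initial population and of the immigrants. Note that $w=m+P_0b$.

\subsection{Growth at a Single Site}

Let $R=\sum_{n\ge0}P_0^n$, and write $R\varphi(t,y)=\varphi(t,y)+\int_0^\infty R_y(s)\varphi(t-s,y)\,ds$. Then
\begin{equation}\label{sandwich}
\sum_{n\ge0}(gP_0)^n(gm)\le b\le w\le Rm.
\end{equation}

\begin{lemma}\label{site}
We have $R_y(s)\le Ce^{\alpha(y)s}$. There is $s_0$ such that, whenever $\alpha(y)\ge\lambda/2$,
$$b(t,y)\ge c\min\{1,\mathcal I(t,y)\},\qquad\mathcal I(t,y)=\int_{s_0}^\infty e^{\alpha(y)s}m(t-s,y)\,ds.$$
\end{lemma}

\begin{proof}
The probability density $e^{-\alpha(y)a}P_0(a,y)$ is bounded by $Ce^{-ca}$. So its renewal measure gives mass at most $C$ to unit intervals, and the bound on $R_y$ follows. The renewal process jumps over a given interval of length $\varrho$ with probability at most $Ce^{-c\varrho}$. For large $\varrho$, the renewal measure therefore gives mass at least $1/2$ to each such interval in $[0,\infty)$. Convolving with the power of $P_0$ from Lemma \ref{kernel}, we get $R_y(s)\ge ce^{\alpha(y)s}$ for $s\ge s_0$.

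Fix $(t,y)$ with $\mathcal I>0$ and a small $\eta>0$. Set
$$\theta=\eta\min\{1,\mathcal I\},\qquad m'=(\theta/\mathcal I)\,m\,1_{(-\infty,t-s_0]},\qquad V=Rm'.$$
Then $V(t)\ge c\theta$, and $V(s)\le m'(s)+C\theta e^{-\alpha(y)(t-s)}\le C\eta$ for $s\le t$. For small $\eta$, Assumption \ref{birth} gives $f(y,w)\ge\min(w,V)-CV^{1+\delta}$. Hence $(V-w)^+\le P_0(V-w)^++CP_0V^{1+\delta}$ up to time $t$. Therefore
$$(V-w)^+(t)\le C\int_0^\infty e^{\alpha(y)s}V^{1+\delta}(t-s)\,ds\le C\eta^\delta\theta.$$
For small $\eta$ this gives $w(t,y)\ge c\theta$, and we conclude by \eqref{g}.
\end{proof}

\subsection{A Random Walk with Long Stays}

Let $\psi>0$ be the continuous fixed point of $M_1(\lambda,p)(1-G_\lambda)^{-1}$, and put $h=e^{-\ell}\psi$. Then $Q=h^{-1}P_1Rh$ is the kernel of a Markov chain $Z_n=(T_n,X_n)$.

Expand $P_1R=\sum_iP_1P_0^i$. A step then consists of a \emph{jump} from $(t,x)$ to a point $\zeta_0=(t-a,y)$, followed by a \emph{stay} at the site $y$. The stay passes through earlier and earlier points $\zeta_1,\dots,\zeta_i$ and ends at $\zeta_i$. We call $\zeta_0,\dots,\zeta_i$ the \emph{points} of the step. Let $Q_g$ be the kernel $Q$ with the additional weight $g(\zeta_0)\cdots g(\zeta_i)$. By \eqref{sandwich} and $b\le\sum P^nS$, the function $q=m/h$ satisfies
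\begin{equation}\label{FK}
\sum_{n\ge0}Q_g^n(S/h)\le q\le\sum_{n\ge0}Q^n(S/h).
\end{equation}
We record three facts, which hold uniformly in the starting point.
\begin{itemize}
\item[(a)] The point $\zeta_0$ has density at most $Ce^{-c(a+|x-y|)}/\omega(y)$, and the law of $y$ modulo $\Z^N$ has density comparable to $1/\omega$. So $X_n$ modulo $\Z^N$ satisfies Doeblin's condition, and its invariant density is comparable to $1/\omega$.
\item[(b)] Given $\zeta_0$, the number of points has mean $(1-G_\lambda(y))^{-1}$. The duration of the stay has, apart from an atom at $0$, density at most $C\omega(y)e^{-\omega(y)s}$. By \eqref{mom}, the number of points has bounded mean, and the stay lasts longer than $s$ with probability at most $Cs^{1-\kappa}$.
\item[(c)] By first-order perturbation, the stationary mean step is $(\partial_\lambda\rho,-\nabla_p\rho)$. So the mean increment of $\ell$ is
$$-2d:=-|\partial_\lambda\rho|(p\cdot v_p-\lambda)<0.$$
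For each linear form $\ell'$, the Poisson equation gives a bounded periodic $\chi$ such that the conditional mean increments of $\ell'(Z_n)+\chi(X_n)$ equal the stationary one.
\end{itemize}

\subsection{The Flux of Immigrants}

\begin{proposition}\label{flux}
For all $y$,
\begin{equation}\label{fluxup}
\sup_tq(t,y)+\int_\R q(t,y)\,dt\le C(1+|y|)^{-\frac{N-1}2},\qquad w(t,y)\le C(1+|y|)^{-\frac{N-1}2}e^{-\ell(t,y)}.
\end{equation}
For $|y-x_0|\le r^{1/3}$,
\begin{equation}\label{fluxlow}
\int_0^{t_0-cr}q(t,y)\,dt\ge cr^{-\frac{N-1}2}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{First step.} Let $Q^X$ be the kernel of $(-n,X_n)$, and let $\bar v=\nabla_p\rho$. Lemma \ref{llt} applies to $(I+Q^X)/2$, whose Green operator is $2\sum(Q^X)^n$. It gives
$$\PP_y(X_n\in\mathsf C_0)=\Gamma_n(y-n\bar v)+O\big((1+n)^{-\frac{N+1}2}\big),$$
together with the exponential bound. Use the former when $|n-|y|/|\bar v||\le(1+|y|)^{2/3}$ and the latter otherwise. We find
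$$\sum_n\PP_y(X_n\in\mathsf C_0)\le C(1+|y|)^{-\frac{N-1}2}.$$
By \eqref{up} and \eqref{FK}, both $\sup_tq$ and $\int q\,dt$ are at most $C\sum_n\E_ye^{-c|X_n|}$. This proves the first bound in \eqref{fluxup}. The second follows from $w\le Rm$.

\textbf{Second step.} Let $\Xi_n$ be the sum of $e^{-\delta(\ell(\zeta)-\ell(Z_n))}$ over all points $\zeta$ of the first $n$ steps. Call a path of $n$ steps \emph{bad} if $\Xi_n>K$ or $\ell(Z_0)-\ell(Z_n)<dn$. We claim that
\begin{equation}\label{bad}
\lim_{K\to\infty}\limsup_{n\to\infty}\ \sum_j\sup_{x\in\mathsf C_0}\PP_x(X_n\in\mathsf C_j,\text{ bad})=0.
\end{equation}
Consider first the two-sided stationary sequence of steps, which is ergodic by (a). Birkhoff's theorem, applied backward, gives $(\ell(Z_{-n})-\ell(Z_0))/n\to2d$. It also shows that the duration and the number of points of step $-n$ are $o(n)$. So the sum of $e^{-\delta(\ell(\zeta)-\ell(Z_0))}$ over all steps before $Z_0$ converges almost surely. Thus, in the stationary regime, $\Xi_n$ is tight and $(\ell(Z_0)-\ell(Z_n))/n\to2d$ in probability.

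By (a), the laws of the first step from the points $(0,x)$, $x\in\mathsf C_0$, are dominated by a single finite measure. Under that measure, the law of $X_1$ modulo $\Z^N$ is dominated by a multiple of the invariant law. Hence the same two conclusions hold for the path started with this measure, and \eqref{bad} follows.

\textbf{Third step.} Let $|n-r/|\bar v||\le\sqrt r$. Since $\bar v$ is a positive multiple of $\ee$, the first step gives $\PP_y(X_n\in\mathsf C_0)\ge cr^{-N/2}$. Split the path into two halves. Apply \eqref{bad} to one half and the bound $Cr^{-N/2}$ for hitting a given cell to the other. For large $K$, the paths with a bad half then account for at most half of this probability. Consequently
$$\PP_y\big(X_n\in\mathsf C_0,\ \Xi_n\le2K,\ \ell(Z_0)-\ell(Z_n)\ge dn\big)\ge cr^{-N/2}.$$
By Lemma \ref{kernel} and \eqref{FK}, $q\ge c\sum_nQ_g^n1_{I_0\times\mathsf C_0}$. Integrate over the starting time $t$, using invariance under time translations. For each path in the event above, the values of $t$ for which $T_n\in I_0$ form an interval of length $|I_0|$. For such $t$, $\ell(Z_n)$ is bounded. Hence $\ell(t,y)\ge dn-C$, so that $t\le t_0-cr$. By \eqref{g} and \eqref{fluxup}, the weight of the path is at least $e^{-CK}$. Summing over the values of $n$, whose number is of order $\sqrt r$, gives \eqref{fluxlow}.
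\end{proof}

\subsection{Upper Bounds}

Let $R^{(s)}$ denote the operator $R$ restricted to time lags at most $s$, and let $B(z,L)$ denote a ball of $\R^{1+N}$. The next lemma will be used once at every scale.

\begin{lemma}\label{scale}
There is $\eta\in(0,1/4)$ with the following property. Let $L$ be large, $K\ge1$, $z_*=(t_*,x_*)$ with $|x_*|\ge2L$, and $\xi=\ell(\cdot-z_*)$. Suppose that in $B(z_*,L)$
$$m\le Ke^{-\xi},\qquad b\le R^{(\eta L)}m+Ke^{-\xi}W(x),$$
where $W\ge0$ is periodic and $\int_{\T^N}W\le L^{-\kappa}$. Then
$$m\le CKL^{-\kappa}(\log L+\xi^+)e^{-\xi}\quad\text{in }B(z_*,\sqrt L).$$
\end{lemma}

\begin{proof}
Call a step \emph{short} if its jump has space-time length at most $L/4$ and its stay lasts at most $\eta L$. Let $Q'$ be the restriction of $Q$ to short steps, and let $\hat q=me^\xi/\psi$. In $m=S+P_1b$, the source and the jumps longer than $L/4$ contribute at most $Ce^{-cL}$. Hence, for a fixed small $\eta_1\le1/4$,
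$$\hat q\le Q'\hat q+CKL^{-\kappa}\quad\text{in }B(z_*,\eta_1L).$$
Start the chain at $z\in B(z_*,\sqrt L)$. Stop it at the first index $\mathsf n$ at which $\xi\le-\kappa\log L$, or it leaves $B(z_*,\eta_1L)$, or it makes a step that is not short. Since $m$ is bounded, $\hat q\le CL^{-\kappa}$ in the first case. Therefore
\begin{equation}\label{stop}
\hat q(z)\le CK\big(L^{-\kappa}(1+\E_z\mathsf n)+\PP_z(\mathcal E)\big),
\end{equation}
where $\mathcal E$ is the event of leaving $B(z_*,\eta_1L)$ by short steps, with $\xi>-\kappa\log L$ at the exit point.

The negative parts of the increments of $\xi$ have bounded second moments. So optional stopping in (c) gives
$$2d\,\E_z(\mathsf n\wedge n)\le\xi^+(z)+\kappa\log L+C+C\big(\E_z(\mathsf n\wedge n)\big)^{1/2}.$$
Thus $\E_z\mathsf n\le C(\log L+\xi^+(z))$.

It remains to bound $\PP_z(\mathcal E)$. Consider the $2(N+1)$ affine functions $\xi\pm\ep_0(z-z_*)_i$, with $\ep_0$ so small that their mean increments are at most $-d$. On $\mathcal E$ one of them increases by at least $cL$. Let $\Delta$ be the increment of such a function, corrected as in (c). Fix $s\in(1,2]$ with $s<\kappa-1$, and let $\theta=c_0\log L/(\eta L)$. By (a), (b) and the inequality $e^u\le1+u+C|u|^se^{|u|}$,
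$$\E[e^{\theta\Delta};\text{ short}]\le1-\theta(d-o(1))+C\theta^sL^{Cc_0}.$$
This is at most $1$ for large $L$, provided $c_0$ is small; the choice of $c_0$ does not depend on $\eta$. The maximal inequality for supermartingales gives $\PP_z(\mathcal E)\le CL^{-cc_0/\eta}$. For small $\eta$ this is at most $L^{-\kappa}$, and \eqref{stop} gives the result.
\end{proof}

\begin{proposition}\label{upper}
There are constants $C_1,L_*$, independent of $r$, such that if $L_j\ge L_*$, $t\in\R$ and $|x-x_0|\le L_j^{1/3}$, then
\begin{equation}\label{Uj}
m\le C_1^{j+1}L_j^{-\kappa}(L_{j+1}+\xi_j^+)\exp\big(-\xi_j+L_j^{-1/4}\xi_j^+\big).
\end{equation}
If in addition $\omega(x)\ge2\lambda L_j^{-1/4}$, then
\begin{equation}\label{wj}
w\le CC_1^{j+1}L_j^{-\kappa}\Big(\frac{L_{j+1}+\xi_j^+}{\omega}+\frac1{\omega^2}\Big)\exp\big(-\xi_j+L_j^{-1/4}\xi_j^+\big).
\end{equation}
In particular, at such sites $w\le CC_1^{j+1}e^{-\xi_j/2}$ where $\xi_j\ge0$.
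\end{proposition}

\begin{proof}
We have $\xi_j^+(t-s,x)\le\xi_j^+(t,x)+\lambda s$ and $R_x(s)\le Ce^{(\lambda-\omega)s}$. So \eqref{Uj} implies \eqref{wj} by integration. The same computation shows that, at those sites, $(R-R^{(s)})m$ is bounded by $e^{-\omega s/4}$ times the right side of \eqref{wj}. We prove \eqref{Uj} by induction.

\textbf{Case $j=0$.} By \eqref{fluxup} and \eqref{xi}, in $B(z_0,r/2)$ we have
$$m\le Ce^{-\xi_0},\qquad(R-R^{(\eta r/2)})m\le Ce^{-\xi_0}e^{-\eta r\omega/2}.$$
By \eqref{mom}, Lemma \ref{scale} applies and gives \eqref{Uj} in $B(z_0,\sqrt{r/2})$. At the remaining points $|\xi_0|\ge c\sqrt r$. There \eqref{Uj} follows from $m\le C$ if $\xi_0<0$, and from $m\le Ce^{-\xi_0}$ if $\xi_0>0$.

\textbf{From $j$ to $j+1$.} Write $L=L_j$, $L'=L_{j+1}$, $\xi=\xi_j$, $\xi'=\xi_{j+1}$ and $K=C_1^{j+1}$. Fix $\eta_2>0$ so small that $|\xi'|\le L'/4$ in $B=B(z_{j+1},\eta_2L')$. Then $\xi<0$ in $B$, and \eqref{Uj} and \eqref{xi} give $m\le Ke^{-\xi'}$ there. By the first paragraph and the boundedness of $b$, we also have $b\le R^{(\eta\eta_2L')}m+CKe^{-\xi'}W$ in $B$, where
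$$W=\begin{cases}\big((\omega L')^{-1}+(\omega L')^{-2}\big)e^{-c\omega L'}&\text{if }\omega\ge2\lambda L^{-1/4},\\ L^{1/4}&\text{otherwise.}\end{cases}$$
By \eqref{mom} and Assumption \ref{kappa},
$$\int_{\T^N}W\le CL'^{-\kappa}+CL^{(1-\kappa)/4}\le CL'^{-\kappa}.$$
Lemma \ref{scale} gives \eqref{Uj} at level $j+1$ in $B(z_{j+1},\sqrt{\eta_2L'})$, with constant $CK$.

At the remaining points $|\xi'|\ge c\sqrt{L'}$. If $\xi'<0$ we use $m\le C$. If $\xi'>0$, then \eqref{Uj} gives $m\le K(1+\xi')\exp(-\xi'+L^{-1/4}\xi')$. This suffices because $(L'^{-1/4}-L^{-1/4})\xi'\ge\kappa\log L'$. None of the constants depends on $j$, so the induction closes for large $C_1$ and $L_*$.
\end{proof}

\subsection{Lower Bounds}

Fix a large constant $C_*$, and let $j_*$ be the first $j$ with $L_{j+1}\le C_*(j+1)$. Then $j_*<\log^*r$. Moreover $j_*\to\infty$ as $r\to\infty$, and $L_{j_*}>C_*j_*$. So Proposition \ref{upper} applies to all $j\le j_*$.

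\begin{proposition}\label{lower}
There are constants $c,C$ and $c_1\in(0,1)$ such that, for $j\le j_*$ and $|y-x_0|\le L_j^{1/3}$,
\begin{equation}\label{Lj}
\int_{t_j-CL_j}^{t_j-cL_j}e^{\xi_j(t,y)}m(t,y)\,dt\ge c_1^{j+1}.
\end{equation}
\end{proposition}

\begin{proof}
For $j=0$ this is \eqref{fluxlow}. Assume it for some $j<j_*$, and use the notation $L,L',\xi,\xi'$ of the previous proof. Put
$$\theta=c_1^{j+1},\qquad H=\{\omega<2\lambda L^{-1/4}\},\qquad\Omega=B(z_j,L^{1/3}/2)\cap\{\xi\ge L'/2\}.$$
By \eqref{Lj} and Lemma \ref{site}, $b\ge c\theta e^{-\xi}$ at the points of $B(z_j,L^{1/3})$ where $\omega\le1/L$ and $\xi\ge0$. These sites lie in $H$. So \eqref{low} and Assumption \ref{kappa} give
$$P_1(1_Hb)\ge c\theta L^{-\kappa}e^{-\xi}\quad\text{in }\Omega.$$
We now iterate the inequality $m\ge P_1(1_Hb)+P_11_{H^c}\sum_n(gP_0)^n(gm)$. This gives
\begin{equation}\label{gain}
e^{\xi(z)}m(z)\ge c\theta L^{-\kappa}\sum_{n\ge1}\E_z\Big[\prod g(\zeta);\ \text{every $\zeta$ lies in $\Omega$, at a site outside $H$}\Big],
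\end{equation}
where $\zeta$ runs over the points of the first $n$ steps. At such points Proposition \ref{upper} gives
$$w\le CC_1^{j+1}e^{-L'/4}\le e^{-L'/8},$$
because $L'>C_*(j+1)$ and $C_*$ is large.

Let $z=(t,x)$ satisfy $|x-x_0|\le L'^{1/3}$ and $L'\le\xi(z)\le2L'$. Let $n\le\ep_0L'$, with $\ep_0$ small. By (a), the first $n$ steps visit $H$ with probability at most $CnL^{(1-\kappa)/4}$. By (b) and Markov's inequality, with probability at least $3/4$ they have at most $L'$ points and total length at most $L'/(2|(\lambda,p)|)$. In that case they remain in $\Omega$.

By \eqref{g}, each of these terms of \eqref{gain} is therefore at least $1/4$. Using \eqref{xi}, we obtain
$$m(z)\ge c\theta L^{-\kappa}L'e^{-\xi}=c\theta L'^{-1}e^{-\xi'}.$$
For fixed $x$ this holds on a time interval of length $L'/\lambda$, which precedes $t_{j+1}$ by an amount comparable to $L'$. Integration gives \eqref{Lj} at level $j+1$, with constant $c\theta$ and $c$ independent of $j$.
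\end{proof}

\subsection{The Cascade of Invasions}

For $\theta>0$ define the first and last passage times
$$T_\theta^-(x)=\inf\{t:b(t,x)\ge\theta\},\qquad T_\theta^+(x)=\sup\{t:b(t,x)<\theta\}.$$

\begin{theorem}[Delay without a principal eigenvalue]\label{main}
Let Assumption \ref{kappa} hold and let $\ee$ be a condensed direction. There is $\theta_0>0$ such that the following holds for each $\theta\in(0,\theta_0]$, as $r=|x_0|\to\infty$ with $x_0$ at bounded distance from $\R_+\ee$.
\begin{itemize}
\item[(i)] If $\al-\alpha(x_0)$ is bounded away from $0$, then
$$T_\theta^\pm(x_0)=\tau(x_0)+\frac1{\al}\Big[\Big(\kappa+\frac{N-1}2\Big)\log r+(\kappa-2)\sum_{j=2}^{\log^*r}\log_jr\Big]+O(\log^*r).$$
\item[(ii)] If $\al-\alpha(x_0)=O(1/r)$, then $T_\theta^\pm(x_0)=\tau(x_0)+\frac{N-1}{2\al}\log r+O(1)$.
\item[(iii)] If $j\ge1$ is fixed and $\al-\alpha(x_0)\asymp1/\log_jr$, then $T_\theta^\pm(x_0)=t_j+O(1)$, with $t_j$ given by \eqref{tj}.
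\end{itemize}
\end{theorem}

\begin{proof}
Note that $T^-_\theta\le T^+_\theta$, and that $\mathcal I(t+s,y)\ge e^{\alpha(y)s}\mathcal I(t,y)$ for $s\ge0$.

We start with (ii) and (iii), setting $j=0$ in case (ii). By \eqref{fluxup}, or by \eqref{wj} at level $j-1$ and \eqref{xi},
$$b(t,x_0)\le C(1+\xi_j)e^{-\xi_j/2}\quad\text{for }t\le t_j.$$
So $T_\theta^-\ge t_j-C$. By \eqref{Lj}, $\mathcal I(t_j,x_0)\ge c$. Hence $\mathcal I(t,x_0)\ge1$ for $t\ge t_j+C$, and Lemma \ref{site} gives $T_\theta^+\le t_j+C$ if $\theta_0$ is small.

For (i), Proposition \ref{upper} with $j=j_*$ gives $T_\theta^-\ge t_{j_*}-Cj_*$. By \eqref{Lj} and Lemma \ref{site}, $b\ge c$ for $t\ge t_{j_*}+Cj_*$ at the sites of $x_0+\mathsf C_0$ with $\omega\le1/L_{j_*}$. After a bounded time, \eqref{low} gives $m\ge cL_{j_*}^{-\kappa}$ throughout this cell. After a further time $CL_{j_*+1}\le Cj_*$, Lemma \ref{site} gives $b\ge c$ at all sites of the cell with $\alpha\ge\lambda/2$. One more application of \eqref{low} gives $b(t,x_0)\ge\theta_0$ for all later $t$. Thus $T_\theta^+\le t_{j_*}+Cj_*$. Finally,
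$$\sum_{i=1}^{j_*}(\kappa L_i-2L_{i+1})=\kappa L_1+(\kappa-2)\sum_{i=2}^{j_*}L_i-2L_{j_*+1},$$
and $\sum_{j_*<i\le\log^*r}L_i\le2L_{j_*+1}=O(\log^*r)$.
\end{proof}

\begin{remark}
By (i) and (ii), points of the same period cell are reached at times that differ by about $(\kappa/\al)\log r$. The front therefore has unbounded width. In the setting of Remark \ref{kpp} we have $b\asymp n$, so the theorem also describes the level sets of the Fisher--KPP solution $n$.
\end{remark}

\section{Propagation With a Principal Eigenvalue}\label{with}

In this section $\ee$ is regular, and all estimates are locally uniform in $\ee$. We write $p=p(\ee)$, $k=k(p)$, $v=\nabla k(p)$, $h=h_p$ and $Q=Q^{(p)}$, and we put
$$y=x-tv,\qquad\ell=p\cdot x-kt=p\cdot y,\qquad\tilde\ell=p\cdot Y=\ell+O(1).$$
The exponent $\ep>0$ is arbitrarily small and may change from line to line.

\subsection{An Exit Estimate and the Critical Wave}

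\begin{lemma}\label{exit}
Let $0<\ep<\theta$ and $2\theta+\ep<1$. Let $r$ be large and $|\ell(z)|\le r^\ep$. Suppose that $0\le\Phi\le C\min(e^\ell,1+|\ell|)$, and that $\Phi\le Q\Phi+Ce^{-\sqrt r}$ at all times in $[t-r^{2\theta+\ep},t]$. Then
$$\Phi(z)\le Cr^{\ep-\theta}\sup_{\mathcal B}\Phi+O(r^{-\infty}),$$
where $\mathcal B=\{z':0\le t-t'\le r^{2\theta+\ep},\ |y'-y|\le r^{\theta+\ep},\ \ell(z')\ge r^\theta\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{mart} and Burkholder's inequality,
$$\E\max_{i\le n}|Y(Z_i)-Y(Z_0)|^{2l}\le C_ln^l\quad(l\ge1),\qquad\E|\tilde\ell(Z_n)-\tilde\ell(Z_0)|^2\ge cn.$$
By the Paley--Zygmund inequality, the chain leaves the strip $\{-r^\ep<\ell<r^\theta\}$ within $Cr^{2\theta}$ steps with probability at least $c$, from any starting point. Hence, outside an event of probability $O(r^{-\infty})$, it leaves within $n_1=\lfloor r^{2\theta+\ep/2}\rfloor$ steps, each of length at most $r^{\ep/2}$, while $y$ changes by at most $r^{\theta+\ep}$.

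Stop the chain when it leaves the strip or the time interval, or after $n_1$ steps, and call the final point $Z$. Then $\Phi(z)\le\E\Phi(Z)+O(r^{-\infty})$. Since $\E\tilde\ell(Z)=\tilde\ell(z)$ and $\E\tilde\ell(Z)^-\le Cr^\ep$, the chain exits through $\{\ell\ge r^\theta\}$ with probability at most $Cr^{\ep-\theta}$. On the other side, $\Phi\le Ce^{-r^\ep}$. The exceptional event contributes $O(r^{-\infty})$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{wave}
There is a unique bounded Borel function $B_p>0$ on $\R^{1+N}$ such that $B_p=f(x,PB_p)$ and
\begin{equation}\label{tail}
B_p/h=\ell+O(\sqrt\ell)\quad\text{as }\ell\to+\infty.
\end{equation}
It satisfies $B_p(t+p\cdot j/k,x+j)=B_p(t,x)$ for all $j\in\Z^N$.
\end{proposition}

\begin{proof}
By Taylor's formula and Lemma \ref{mart}, for large $\tilde\ell$,
$$Q\sqrt{\tilde\ell^+}\le\sqrt{\tilde\ell}-c\tilde\ell^{-3/2},\qquad Q\tilde\ell^+\le\tilde\ell+Ce^{-c\tilde\ell}.$$
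Let $\mathcal K$ be the set of Borel functions $B$ with $0\le B\le\sup f$ and
$$\tilde\ell-\sqrt{\tilde\ell^+}-K_2\le B/h\le\tilde\ell^++\sqrt{\tilde\ell^+}+K_1.$$
We claim that $\mathcal F(B)=f(x,PB)$ preserves $\mathcal K$ if $K_1$, and then $K_2$, are large. The upper bound follows from $f(x,s)\le s$ where $\tilde\ell$ is large, and from the boundedness of $f$ elsewhere. The lower bound is trivial for $\tilde\ell\le K_2$. For $\tilde\ell\ge K_2$, the nonlinear loss is at most $C\tilde\ell^2e^{-\delta\tilde\ell}$, which is smaller than $c\tilde\ell^{-3/2}$.

Start from $B^0=\min(\sup f,h\tilde\ell^+)\in\mathcal K$, which has the stated invariance. Let $B^n=\mathcal F^n(B^0)$ and $\Phi_n=\sup_{i,l\ge n}|B^i-B^l|/h$. The Lipschitz condition gives $\Phi_{n+1}\le Q\Phi_n$. So $\Phi=\lim\Phi_n$ satisfies
$$\Phi\le Q\Phi,\qquad\Phi\le C\min(e^\ell,1+|\ell|^{1/2}).$$
Letting $r\to\infty$ in Lemma \ref{exit} gives $\Phi=0$. Thus $B^n$ converges pointwise to a fixed point, which is positive by \eqref{low}. The same argument, applied to the difference of two solutions, gives uniqueness.
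\end{proof}

Thus $U_p(t,a,\cdot)=\U(0,a)B_p(t-a,\cdot)$ is an entire solution of the first two equations of \eqref{model}. It is a pulsating wave in the direction $p/|p|$. By \eqref{supp}, its speed is the critical speed $k/|p|=\min_{s>0}k(sp/|p|)/s$.

\subsection{The Leading Edge}

From now on $q=b/h$. With $\NN=(w-b)/h$, we have
$$q=Qq+S/h-\NN.$$
By Lemmas \ref{kernel} and \ref{mart}, Lemma \ref{llt} applies to $Q$ with $\mathsf Y=[0,1)^{1+N}$ and velocity $v$. Let $F$ be supported in the unit cell with corner $(n,j)$, and let $y',\ell'$ be the values of $y,\ell$ at this corner. Write $\langle F\rangle=\nu_*(F)/\bar a$. Then, for $t\ge n$,
\begin{equation}\label{green}
\begin{gathered}
\G F(z)=\Gamma_{t-n}(y-y')\langle F\rangle+O\big((1+t-n)^{-\frac{N+1}2}\|F\|_\infty\big),\\
|\G F(z)|\le C\|F\|_\infty\exp\Big(-\frac{c|y-y'|^2}{1+t-n+|y-y'|}\Big).
\end{gathered}
\end{equation}
Since $q\le\G(S/h)$ and $b$ is bounded, it follows that for $t\ge0$
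\begin{equation}\label{apriori}
q\le C\min\Big\{(1+t)^{-\frac N2},\ e^{-\frac{c|y|^2}{1+t+|y|}},\ e^\ell\Big\},\qquad0\le\NN\le C\min\{q,e^{-\delta|\ell|}\}.
\end{equation}
We say that $q$ \emph{has order} $\gamma$ if $q\le C_\ep t^{-\gamma+\ep}$ for all $\ep>0$ and $t\ge1$. In that case Lemma \ref{exit}, with $r=t$ and $\theta=\frac12-\ep$, and \eqref{apriori} give
\begin{equation}\label{boundary}
q\le Ct^{-\gamma-\frac12+3\ep}\quad\text{where }\ell\le t^\ep.
\end{equation}

For an integer $T\ge1$, put $S_T=1_{t\ge T}\,Q(q1_{t<T})$. Then $0\le S_T\le C\min\{q,e^{-c(t-T)}\}$, and
\begin{equation}\label{restart}
q=\G\big(S_T+1_{t\ge T}(S/h-\NN)\big)\quad\text{for }t\ge T.
\end{equation}
Define
$$A_T=\frac2{p\cdot\Sigma p}\sum_{\text{cells}}\ell'\,\langle S_T1_{\rm cell}\rangle.$$
It depends continuously on $\ee$, by dominated convergence.

\begin{lemma}\label{reflect}
Let $q$ have order $\gamma\ge N/2$, and put $\mathcal R=T^{\frac N2-\gamma+\ep}+t^{\frac N2-\gamma+\ep}$. For $t\ge2T$ and $\ell(z)\ge0$,
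\begin{align}
t^{\frac{N+1}2}q(z)&\le C(|A_T|+\mathcal R),\label{ra}\\
t^{\frac{N+1}2}\Big|q(z)-A_T\frac{\ell\,\Gamma_t(y)}{1+t}\Big|&\le C\mathcal R\Big(1+\frac T{\sqrt t}\Big).\label{rb}
\end{align}
\end{lemma}

\begin{proof}
The reflection $\bar y=y-2(p\cdot y)\Sigma p/(p\cdot\Sigma p)$ preserves $\Gamma_t$ and changes the sign of $\ell$. Let $\bar z=(t,tv+\bar y)$. By \eqref{boundary}, $t^{(N+1)/2}q(\bar z)\le C\mathcal R$. It therefore suffices to estimate $q(z)-q(\bar z)$ from \eqref{restart}. For $F$ as in \eqref{green},
\begin{equation}\label{odd}
\G F(z)-\G F(\bar z)=\big[\Gamma_{t-n}(y-y')-\Gamma_{t-n}(y-\overline{y'})\big]\langle F\rangle+O\big((1+t-n)^{-\frac{N+1}2}\|F\|_\infty\big),
\end{equation}
and the bracket is bounded by $C|\ell'|(1+t-n)^{-(N+1)/2}$.

We keep only the cells with $|y'|\le n^{1/2+\ep}$. For $\NN$ we also require $|\ell'|\le n^\ep$. For $S_T$ we also require $\ell'\ge-n^\ep$ and $n\le T+n^\ep$. On the discarded cells these functions are $O((n+|j|)^{-\infty})$, and so is $S/h$ on all cells. By \eqref{odd}, the discarded terms contribute $t^{-(N+1)/2}O(T^{-\infty})$ to $q(z)-q(\bar z)$. They change $A_T$ by $O(T^{-\infty})$.

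\textbf{The term $\NN$.} On the retained cells, $\NN\le Cn^{-\gamma-1/2+\ep}$ by \eqref{boundary}. There are at most $Cn^{(N-1)/2+\ep}$ of them at time $n$. So the times $T\le n\le t/2$ contribute at most
$$Ct^{-\frac{N+1}2}\sum_{T\le n\le t/2}n^{\frac N2-\gamma-1+\ep}\le Ct^{-\frac{N+1}2}\mathcal R.$$
For $n>t/2$, the exponential bound in \eqref{green} lets us restrict to $y'$ within distance $(1+t-n)^{1/2}t^\ep$ of $y$ or $\bar y$. This leaves at most $C(1+t-n)^{(N-1)/2}t^\ep$ cells at time $n$. Their total contribution is at most
$$Ct^{-\gamma-\frac12+\ep}\sum_{t/2<n\le t}(1+t-n)^{-1}\le Ct^{-\frac{N+1}2}\mathcal R.$$

\textbf{The term $S_T$.} The sum of the sup norms of $S_T$ over the retained cells is at most $CT^{N/2-\gamma+\ep}$. So the error terms in \eqref{odd} are admissible. Since $S_T\ge0$ and $\ell'\ge-n^\ep$, we have
$$\sum|\ell'|\langle S_T1_{\rm cell}\rangle\le C(|A_T|+\mathcal R).$$
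This proves \eqref{ra}. By Taylor's formula, the bracket in \eqref{odd} equals
$$\frac{2\ell'}{p\cdot\Sigma p}\,\frac{\ell\,\Gamma_t(y)}{1+t}+O\big(|\ell'|(|y'|+\sqrt n)\,t^{-\frac{N+2}2}\big).$$
Here $|\ell'|(|y'|+\sqrt n)\le CT^{1+\ep}$, and \eqref{rb} follows.
\end{proof}

\begin{proposition}\label{edge}
There is a continuous function $A(\ee)>0$ such that, for $\ell\ge0$ and $t\ge1$,
\begin{equation}\label{edgeeq}
q(z)=A\frac{\ell\,\Gamma_t(y)}{1+t}+O\big(t^{-\frac{N+1}2-\frac15}\big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{apriori}, $q$ has order $N/2$. Then \eqref{ra} with $T=1$, together with \eqref{boundary}, shows that $q$ has order $(N+1)/2$.

Suppose that $q$ has some order $\gamma>N/2$, and let $t\to\infty$ in \eqref{rb} along $y=\sqrt t\,\Sigma p$. Comparing different values of $T$ shows that $A_T$ converges to a limit $A$, with
\begin{equation}\label{AT}
|A_T-A|\le CT^{\frac N2-\gamma+\ep}.
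\end{equation}
For $\gamma=(N+1)/2$ this is locally uniform in $\ee$, so $A$ is continuous. Taking $T=\lfloor\sqrt t\rfloor$ in \eqref{rb} gives \eqref{edgeeq}. Clearly $A\ge0$.

Suppose that $A=0$. Then \eqref{AT}, \eqref{ra} with $T=\lfloor t/2\rfloor$, and \eqref{boundary} show that order $\gamma$ implies order $\gamma+\frac12$. So $q$ has every order. We exclude this by a subsolution. For $t\ge T_0$ let
$$\Psi=t^{-\gamma}\big(e^{-K|\zeta|^2}-e^{-K}\big),\qquad\zeta=\frac Y{\sqrt t}-\frac{2p}{|p|},$$
and let $\Psi=0$ for $t<T_0$. On $\{|\zeta|\le1\}$, Taylor's formula and Lemma \ref{mart} give
$$t^{\gamma+1}(Q\Psi-\Psi)\ge c\gamma\big(e^{-K|\zeta|^2}-e^{-K}\big)+(cK^2|\zeta|^2-CK)e^{-K|\zeta|^2}-O(t^{-1/2}).$$
Choose $K$ so that the second term is positive for $|\zeta|\ge1/2$, and then choose $\gamma$ large. The right side is then bounded below by a positive constant for large $t$.

On this set $\ell\ge c\sqrt t$, so $g=1-O(t^{-\infty})$. Hence $\Psi^+\le gQ\Psi^+$ for $t$ larger than some $T_1$, whereas $q\ge gQq$. By Lemma \ref{kernel}, $q\ge c\Psi^+$ for $t\le T_1$. The bounded function $(c\Psi^+-q)^+$ is thus $Q$-subharmonic and vanishes for $t\le T_1$. It vanishes identically, since the time coordinate of the chain tends to $-\infty$. So $q\ge c\Psi^+$, a contradiction.
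\end{proof}

\subsection{Convergence to the Pulsating Wave}

\begin{theorem}[Delay with a principal eigenvalue]\label{regthm}
There is a continuous function $s_\infty$ on the set of regular directions, depending on $u_0$, with the following property. For $x=r\ee$ put $p=p(\ee)$ and
$$\sigma(x)=\frac{N+2}{2k(p)}\log r+s_\infty(\ee).$$
For each compact set of regular directions there are $\eta,C>0$ such that, for $\ee$ in this set and $r\ge2$,
$$|u(t,a,x)-U_p(t-\sigma(x),a,x)|\le Cr^{-\eta}$$
for all $a\in[0,\hat a)$ and $0\le t\le\tau(x)+\sigma(x)+\eta\log r$.
\end{theorem}

\begin{proof}
We may assume that $r$ is large. Let $t_r=\tau(x)=r\tau(\ee)$. Then $y=0$ at $z_r=(t_r,x)$. Define $\sigma=\sigma(x)$ by
$$e^{-k\sigma}=A(\ee)(2\pi)^{-N/2}(\det\Sigma)^{-1/2}\,t_r^{-\frac{N+2}2}.$$
It has the stated form. Put $B^\sigma(t,\cdot)=B_p(t-\sigma,\cdot)$ and $\Phi=|b-B^\sigma|/h$. The Lipschitz condition gives $\Phi\le Q\Phi+S/h$, and $\Phi\le C\min(e^\ell,1+|\ell|)$.

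Apply Lemma \ref{exit} at a point of $B(z_r,\log^2r)$, with $\theta=2/5$ and $\ep=1/200$. On $\mathcal B$, \eqref{edgeeq} and \eqref{tail} show that both $b/h$ and $B^\sigma/h$ equal $e^{-k\sigma}(\ell+O(r^{3/10}))$. Hence
\begin{equation}\label{match}
|b-B^\sigma|\le Cr^{-1/11}e^{-\ell-k\sigma}\quad\text{in }B(z_r,\log^2r).
\end{equation}
Now let $t'\le t_r+\sigma+\eta\log r$ and $|x'-x|\le\eta\log r$. If $(t',x')$ lies in this ball, then \eqref{match} gives $|b-B^\sigma|\le Cr^{-1/11+C\eta}$. Otherwise $\ell\ge c\log^2r$, and both $b$ and $B^\sigma$ are $O(r^{-\infty})$.

Since $\Lambda(p')\le\widetilde\mu$ for small $|p'|$, the kernels of $\U(s,a)$ have mass at most $Ce^{-c\varrho}$ beyond distance $\varrho$, uniformly in $s$ and $a$. Therefore \eqref{char} gives
$$|u(t,a,x)-U_p(t-\sigma,a,x)|\le C(r^{-1/11+C\eta}+r^{-c\eta}).$$
We fix $\eta$ so small that both exponents are negative. Decreasing $\eta$ in the statement then gives the result.
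\end{proof}

\section{Discussions}\label{disc}

The first-order arrival time \eqref{tau} has the same form whether or not a principal eigenvalue exists. Theorems \ref{main} and \ref{regthm} show that the next terms, and the shape of the front, do not. The relevant integrability condition also changes. The criteria of \cite{DKR} involve $(\al-\alpha)^{-1}$, whereas the front can be affected only when $(\al-\alpha)^{-2}$ is integrable.

Several questions are not settled here. We have not treated the borderline directions with $p\cdot v_p=\al$, nor the non-regular directions when Assumption \ref{kappa} fails. We do not know whether the error in \eqref{law} contains a genuine multiple of $\log^*r$. Finally, Theorem \ref{regthm} describes the solution only up to a time $\eta\log r$ after the passage of the front. We make no claim about the later dynamics, which may be oscillatory when $f$ is not monotone.

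\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{llt}]
We follow the spectral method \cite{HH}. Let
$$\widehat Q(\zeta,\theta)=\sum_{n,j}e^{-\zeta n+\theta\cdot j}Q_{n,j}.$$
It is analytic near $\{\operatorname{Re}\zeta\ge0,\ \operatorname{Re}\theta=0\}$. Subtracting the minorizing terms from $Q^i$, we find for purely imaginary $(\zeta,\theta)$ that
\begin{equation}\label{aper}
\|\widehat Q(\zeta,\theta)^i\|\le1-c\operatorname{dist}\big((\zeta,\theta),2\pi\mathrm i\Z^{1+N}\big)^2.
\end{equation}
The norm is also less than $1$ when $\operatorname{Re}\zeta>0$ and $\operatorname{Re}\theta=0$.

By Doeblin's condition, $1$ is a simple isolated eigenvalue of $\widehat Q(0,0)$. Its analytic continuation has gradient $(-\bar a,\bar av)$ at the origin, with $\bar a>0$. So it equals $1$ exactly on an analytic surface $\zeta=K(\theta)$, where $K(0)=0$ and $\nabla K(0)=v$. For small complex $\theta$, the function $\zeta\mapsto(I-\widehat Q)^{-1}$ therefore has one simple pole per period in a strip $-c\le\operatorname{Re}\zeta\le1$. Its residue $\Pi(\theta)$ is analytic, and $\Pi(0)=\bar a^{-1}1\otimes\nu_*$. Shifting the contour gives
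\begin{equation}\label{coef}
\sum_je^{\theta\cdot j}\G_{n,j}=\frac1{2\pi\mathrm i}\int_{1-\mathrm i\pi}^{1+\mathrm i\pi}e^{\zeta n}(I-\widehat Q(\zeta,\theta))^{-1}d\zeta=e^{nK(\theta)}\Pi(\theta)+O(e^{-cn}).
\end{equation}
For imaginary $\theta$ away from $2\pi\mathrm i\Z^N$, there is no pole in a possibly thinner strip, and the left side is $O(e^{-cn})$.

Let $\theta$ be small and real. Then $\operatorname{Re}K(\mathrm i\theta)\le0$, and \eqref{aper} gives
$$1\le\|\widehat Q(K(\mathrm i\theta),\mathrm i\theta)^i\|\le1-c|\theta|^2+C|\operatorname{Re}K(\mathrm i\theta)|.$$
So $\operatorname{Re}K(\mathrm i\theta)\le-c|\theta|^2$, and the Hessian $\Sigma$ of $K$ at $0$ is positive definite. It follows that
$$\big\|e^{nK(\mathrm i\theta)}\Pi(\mathrm i\theta)-e^{\mathrm inv\cdot\theta-\frac{1+n}2\theta\cdot\Sigma\theta}\Pi(0)\big\|\le C(|\theta|+n|\theta|^3)e^{-cn|\theta|^2}.$$
Fourier inversion gives the first estimate.

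For small real $\theta$, positivity and \eqref{coef} give $\|\G_{n,j}\|\le Ce^{-\theta\cdot(j-nv)+Cn|\theta|^2}$. Taking $\theta=c(j-nv)/(1+n+|j-nv|)$ gives the second estimate. Every step is stable under small perturbations of $\widehat Q$ in norm, which proves the last assertion.
\end{proof}

\end{document}
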